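\documentclass[manuscript,nonacm]{acmart}

\usepackage{amsmath,mathtools}
\newtheorem{remark}{Remark}
\setcopyright{none}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\norm}[1]{{\mathopen{\|}#1\mathclose{\|}}}
\newcommand{\ins}[1]{\textsf{#1}}

\begin{document}

\title{State Complexity of Fast Protocols With Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The state complexity of a predicate is the least number of states of a population protocol that computes it. This measure ignores running time, and succinct protocols may need exponentially many interactions. We prove that, in the presence of leaders, slowness never saves more than a polynomial number of states. Every protocol with $s$ states and $\ell$ leaders can be turned into an equivalent protocol with $\poly(s+\log(\ell+2))$ states and $\ell+1$ leaders that stabilizes after $O(n^2\log^2 n)$ expected interactions on $n$ agents. For general predicates, such a speed was previously obtained with a number of states polynomial in the size of a quantifier-free formula, which can be exponentially larger than the state complexity.
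\end{abstract}

\maketitle

\section{Introduction}
A population protocol is a finite table that tells two anonymous agents how to update their states when they meet. The model is due to Angluin, Aspnes, Diamadi, Fischer, and Peralta~\cite{AADFP06}. A protocol computes a predicate on the initial numbers of agents if random meetings lead to an agreement on its value that no further meeting can break. The computable predicates are those of Presburger arithmetic~\cite{AAER07}. The two basic costs of a protocol are its number of states and its stabilization time, measured as an expected number of interactions among $n$ agents.

The first cost can be surprisingly small. Blondin, Esparza, and Jaax~\cite{BEJ18} computed the predicate $x\geq k$, for infinitely many $k$, with $O(\log\log k)$ states and a fixed number of auxiliary agents called leaders. After a first lower bound by Czerner and Esparza~\cite{CE21}, Leroux~\cite{Ler22} proved that $\Omega((\log\log k)^h)$ states are needed for every $h<\frac12$. Czerner~\cite{Cze24} then obtained the upper bound without leaders. These results put no constraint on time.

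Time has been taken into account for protocols built from a quantifier-free formula $\psi$. The construction of~\cite{AADFP06} stabilizes in $O(n^2\log n)$ interactions but has exponentially many states. The one of Blondin, Esparza, Genest, Helfrich, and Jaax~\cite{BEGHJ20} has $\poly(|\psi|)$ states but may take exponential time. Czerner, Guttenberg, Helfrich, and Esparza~\cite{CGHE24} achieved $\poly(|\psi|)$ states together with $O(|\psi|^7n^2)$ interactions. Without leaders, quadratic time is necessary for majority and many other predicates~\cite{AAEGR17,BDS17}. Subquadratic bounds are known if one measures convergence instead of stabilization~\cite{AAE08}, or if the number of states grows with $n$, see~\cite{GGS26}. We allow neither.

However, the size of a formula is a poor estimate of the state complexity. For the predicates $x\geq k$ above it is exponentially too large. The work closest to ours is a conversion theorem in~\cite{CGHE24}, which yields $O(n^3)$ interactions for systems all of whose runs are finite. This excludes the reversible transitions on which the most succinct constructions rely. It was therefore possible that the smallest protocols for some predicates are inherently slow.

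\medskip
\textbf{Main result}.
We show that this does not happen, up to a polynomial. Every protocol can be compiled into an equivalent one, with one more leader and polynomially many states, that stabilizes in $O(n^2\log^2 n)$ expected interactions. For large $n$, the hidden constant depends only on the number of input variables. Hence every upper bound on state complexity with leaders, present or future, also holds for near-quadratic protocols up to a polynomial.

The architecture, a fast unreliable computation followed if necessary by a slow exact one, comes from Angluin, Aspnes, and Eisenstat~\cite{AAE08}. Two obstacles arise. First, a stable configuration cannot reach a wrong output under any schedule, so the fast part must certify its answer. We prove that every input has a certificate of exponential length, by extending the pumping argument of~\cite{Ler22} to arbitrary predicates. The certificate is checked by exponentially many passes over the population, and a single final test reveals whether a pass has missed an agent. This adapts the idea of validating many zero tests with one counter, used in lower bounds for Petri net reachability~\cite{CLLLM21,Las22}. Second, the exact part must run in polynomial time, which the given protocol may not. We let the new leader choose the transitions of that protocol, since a wrong choice costs only time.

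\medskip
\textbf{Outline}.
Section~\ref{sec:protocol} defines protocols, and Section~\ref{sec:complexity} states the main theorem. Section~\ref{sec:cells} covers the inputs by simple sets on which the predicate is constant. Section~\ref{sec:verifier} builds a verifier for these sets that is sound under every schedule. Section~\ref{sec:programs} gives two programs, one driving the verifier and one driving the original protocol. Section~\ref{sec:clocks} provides their clocks, and Section~\ref{sec:main} assembles the parts. Section~\ref{sec:conc} lists open problems.

\section{Protocols}\label{sec:protocol}
In this section, we fix the model, in which interactions are pairwise and preserve the number of agents.

A \emph{protocol} is a tuple $\PP=(P,T,L,I,\gamma)$. Here $P$ is a finite set of \emph{states}, $T\subseteq P^2\times P^2$ is a set of \emph{transitions}, $L\in\setN^P$ gives the \emph{leaders}, $I\subseteq P$ is a nonempty set of \emph{initial states}, and $\gamma:P\to\{0,1\}$ is the \emph{output function}. A \emph{configuration} is a vector $c\in\setN^P$, and $|c|$ is its number of agents. We identify a state with the corresponding unit vector. The \emph{displacement} of $t=((p,q),(p',q'))$ is $\Delta(t)=p'+q'-p-q$, and $c\xrightarrow{t}c+\Delta(t)$ whenever $c\geq p+q$. These notations extend to words, and $\xrightarrow{*}$ denotes reachability. The maximum norm is written $\norm{\cdot}$ and the sum norm $\norm{\cdot}_1$.

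A configuration is \emph{$\beta$-stable} if, in every configuration reachable from it, all agents have output $\beta$. An \emph{input} is a nonzero vector $x\in\setN^I$. The protocol \emph{computes} $\phi$ if, for every input $x$, every configuration reachable from $L+x$ can reach a $\phi(x)$-stable one. In that case, $\phi(x)=\beta$ as soon as $L+x$ can reach some $\beta$-stable configuration.

In a random execution, each \emph{step} selects an ordered pair of distinct agents uniformly at random. We say that they \emph{meet}. If some transitions apply to the pair, one of them is chosen uniformly and executed. The \emph{stabilization time} on $x$ is the expected number of steps from $L+x$ to a stable configuration. It is finite when the protocol computes a predicate.

Throughout, $\PP$ computes $\phi$, and
$$s=|P|,\qquad d=|I|,\qquad \ell=|L|,\qquad m=s+\lceil\log_2(\ell+2)\rceil.$$
The constants in $\poly(\cdot)$ and $O(\cdot)$ are absolute, while those in $O_\PP(\cdot)$ may depend on $\PP$.

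\section{State Complexity and Time}\label{sec:complexity}
In this section, we state our result and its consequence for a fixed number of leaders.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a polynomial-time algorithm that, given a protocol $\PP$ computing a predicate $\phi$, outputs a protocol $\PP'$ such that:
\begin{itemize}
\item $\PP'$ computes $\phi$, and it has $\poly(m)$ states and $\ell+1$ leaders.
\item For all but finitely many inputs $x$, the stabilization time of $\PP'$ is at most $C\,d\,n^2\log^2 n$, where $n=|x|$.
\end{itemize}
\end{theorem}

Call a protocol \emph{fast} if its stabilization time is $O_\PP(n^2\log^2 n)$.

\begin{corollary}\label{cor:main}
Fix $\ell\geq 2$. Among the protocols with at most $\ell$ leaders that compute a predicate, the least number of states of a fast one is bounded by a polynomial in the least number of states of an arbitrary one. The polynomial depends only on $\ell$.
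\end{corollary}
\begin{proof}
Take a protocol with $s$ states. If it has leaders, replace them by one agent that stores all their states and outputs the output of the first. This agent performs the interactions between former leaders when it meets any other agent. The resulting protocol computes the same predicate with at most $s+s^\ell$ states and at most one leader. Apply Theorem~\ref{thm:main} to it.
\end{proof}

\begin{remark}
The protocol $\PP'$ is correct on all inputs, but its time bound starts at a very large population size. Some exception of this kind is to be expected. A protocol with polynomially many leaders can run a deterministic polynomial-space machine. If $\PP'$ always stabilized in time $\poly(m,\ell,n)$, sampling one execution would give $\mathrm{PSPACE}\subseteq\mathrm{BPP}$.
\end{remark}

\section{Small Cells}\label{sec:cells}
In this section, we cover the inputs by sets of exponential description length on which $\phi$ is constant.

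A \emph{cell} is given by an integer $D\geq 1$, a vector $r\in\{0,\ldots,D-1\}^I$, and $2d$ affine forms with integer coefficients. It consists of the $y\in\setN^I$ with $y\equiv r\pmod D$ on which all the forms are nonnegative. Its \emph{norm} is the maximum of $D$ and of the absolute values of the coefficients. It is a \emph{$\beta$-cell} if each of its elements $y$ is an input with $\phi(y)=\beta$.

\begin{theorem}\label{thm:cells}
There is a bound $B=2^{2^{\poly(m)}}$ such that every input $x$ belongs to a $\phi(x)$-cell of norm at most $B$.
\end{theorem}

We use three known results. The first is Pottier's bound on minimal solutions, applied to the matrix $(A\mid -u)$.

\begin{lemma}[\cite{Pot91}]\label{lem:pottier}
Let $Az=u$ be a system of $r$ equations in $k$ unknowns, with integer coefficients of absolute value at most $a$. Every solution in $\setN^k$ is the sum of one solution and of finitely many solutions of $Az=0$, all in $\setN^k$ and of sum norm at most $(1+(k+1)a)^r$.
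\end{lemma}

The second is a consequence of Rackoff's bound~\cite{Rac78}.

\begin{lemma}[{\cite[Lemma 5.4]{Ler22}}]\label{lem:stable}
There is $h=2^{2^{\poly(s)}}$ with the following property. If $\mu$ is $\beta$-stable and $\delta\in\setN^P$ is supported on states $p$ with $\mu(p)\geq h$, then $\mu+\delta$ is $\beta$-stable.
\end{lemma}

For $Q\subseteq P$, let $c|_Q$ be the restriction of $c$ to $Q$, and let $T|_Q$ be the Petri net obtained by ignoring the other states.

\begin{lemma}[{\cite[Theorem 6.1]{Ler22}}]\label{lem:bottom}
Let $P'\subseteq P$, let $a\geq 2$, and let $\rho\in\setN^{P'}$ with $\norm{\rho}\leq 2a$. There are $u,w\in T^*$, $Q\subseteq P'$ and $\alpha,\alpha'\in\setN^{P'}$ such that:
\begin{itemize}
\item $\rho\xrightarrow{u}\alpha\xrightarrow{w}\alpha'$ in $T|_{P'}$, with $\alpha'=\alpha$ on $Q$ and $\alpha'(p)>\alpha(p)$ for every $p\in P'\setminus Q$.
\item In $T|_Q$, every element of the set $S$ of configurations reachable from $\alpha|_Q$ can reach $\alpha|_Q$.
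\item $|u|,|w|,|S|\leq a^{2^{\poly(s)}}$.
\end{itemize}
\end{lemma}

The next lemma treats inputs whose entries are either small or very large. It follows~\cite{Ler22} in constructing pumps. The additional idea is to compare two inputs by pumping both to a common one.

\begin{lemma}\label{lem:linear}
There is an integer $E=2^{\poly(s)}$ with the following property. Let $a\geq\ell+2$, and let $x$ be an input with no entry strictly between $a$ and $a^E$. Then $x$ belongs to a set $v_0+\sum_{v\in V}\setN v$ of inputs on which $\phi$ is constant, where $v_0$ and the elements of $V$ are vectors of $\setN^I$ of norm at most $a^E$.
\end{lemma}
\begin{proof}
Let $J=\{i\in I\mid x(i)>a\}$ and $P'=P\setminus J$. Apply Lemma~\ref{lem:bottom} to $\rho=(L+x)|_{P'}$. Fix $b=a^{2^{\poly(s)}}$ bounding $|u|,|w|,|S|,a,s$ and $h$, and put
$$H_0=(5b)^{s+2},\qquad H_{j+1}=H_j^{7s},\qquad H=H_{2s+1}.$$
These numbers depend only on $a$ and $s$, and we choose $E$ such that $a^E\geq H^{6s}$. Let $X$ be the set of $y\in\setN^I$ that agree with $x$ outside $J$ and satisfy $y(i)\geq H^3$ for $i\in J$. It is a set of inputs, and it contains $x$.

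\medskip
\emph{Walks.} The steps of $T|_Q$ make $S$ a strongly connected graph, with edges labelled in $T$ and root $o=\alpha|_Q$. A run of $\PP$ from a configuration $c$ with $c|_Q=o$ projects to a walk from $o$. Conversely, a walk of length $l$ from $o$ can be executed from $c$ if $c(p)\geq 2l$ for all $p\notin Q$.

Let $\theta_0$ be a closed walk at $o$, of length at most $b^2$, that visits every vertex. Let $\theta_1,\ldots,\theta_k$ be simple cycles, one for each possible displacement, so that $k\leq(4b+1)^s$. For $f\in\setN^{\{0,\ldots,k\}}$, write $\Delta(f)=\sum_j f(j)\Delta(\theta_j)$. If $f(0)\geq 1$, inserting cycles into $\theta_0$ gives a closed walk at $o$ with displacement $\Delta(f)$ and length at most $b^2\norm{f}_1$. Let $\kappa$ be this walk for the vector with all entries $H$. Its length is at most $H^2/2$.

\medskip
\emph{Runs.} Let $y\in X$. The word $uw^{H^2}$ can be executed from $L+y$. It leads to a configuration $\eta_y$ with $\eta_y|_Q=o$ and $\eta_y(p)\geq H^2$ for all $p\notin Q$. From $\eta_y$, execute $\kappa$, and then continue to a $\phi(y)$-stable configuration $\mu_y$. The part of this run after $u$ is a walk from $o$. Remove $\kappa$ from it, and decompose the rest into simple cycles and a simple path. We obtain
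\begin{equation}\label{eq:real}
\mu_y=y+\zeta_y+\Delta(g_y),
\end{equation}
where all entries of $g_y$ are at least $H$. The vector $\zeta_y$ is the sum of $L$, $\Delta(u)$ and the displacement of the simple path, so $\norm{\zeta_y}\leq 5b$.

A \emph{pump} is a triple $(v,f,\delta)$ of nonnegative integer vectors such that $v$ is supported on $J$, $v+\Delta(f)=\delta$, $f(0)\geq 1$, and $\norm{f}_1\leq 2H$. The closed walk of $f$ has length at most $H^2/2$, hence $\eta_y+v\xrightarrow{*}\eta_y+\delta$. By iterating, if $(v,f,\delta)$ is a sum of pumps then
\begin{equation}\label{eq:pump}
L+y+v\xrightarrow{*}\mu_y+\delta\qquad\text{for every }y\in X.
\end{equation}

\medskip
\emph{A set on which $\phi$ is constant.} Let $Y$ be the set of $y\in X$ for which there are $\mu\in\setN^P$ and a vector $g$ with all entries at least $H$ such that
\begin{equation}\label{eq:formal}
\mu=y+\zeta_x+\Delta(g),\qquad \min(\mu(p),H)=\min(\mu_x(p),H)\quad\text{for all }p\in P.
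\end{equation}
Then $x\in Y$. We fix $y\in Y$, with witnesses $\mu$ and $g$, and prove that $\phi(y)=\phi(x)$.

The vectors $\mu_x$ and $\mu_y$ have $2s$ entries in total. So for some $j\leq 2s$, none of them lies strictly between $H_j$ and $H_{j+1}$. Let $U_x$ and $U_y$ be the sets of states where $\mu_x$ and $\mu_y$, respectively, are at least $H_{j+1}$. Then $\mu$ is at least $H_{j+1}$ on $U_x$, and it equals $\mu_x$ elsewhere.

View \eqref{eq:real} and the first equality of \eqref{eq:formal} as a single system of $2s$ equations in the unknowns $y|_J$, $g$, $g_y$, $\mu|_{U_x}$ and $\mu_y|_{U_y}$. There are at most $H_0$ unknowns, and all coefficients and constants are bounded by $2H_j$. The bound of Lemma~\ref{lem:pottier} is thus at most $H_j^{6s}$. In our solution, every unknown has value at least $H_{j+1}>H_j^{6s}$, so it is positive in some homogeneous summand. Adding one such summand per unknown gives a homogeneous solution, of sum norm at most $H$, in which every unknown is positive. That is, we have two pumps with the same first component,
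$$(v,f,\delta)\quad\text{and}\quad(v,f',\delta'),$$
where $v,\delta,\delta'$ have supports exactly $J,U_x,U_y$, all entries of $f$ are positive, and $\norm{f}_1\leq H$.

By \eqref{eq:pump} and Lemma~\ref{lem:stable}, the second pump gives $\phi(y+\lambda v)=\phi(y)$ for all $\lambda\in\setN$.

Now consider the equation $v^*+\Delta(f^*)=\delta^*$, with $v^*$ supported on $J$ and $\delta^*$ supported on $U_x$. Subtracting \eqref{eq:real} for $x$ from \eqref{eq:formal} shows that $(y-x,\,g-g_x,\,\mu-\mu_x)$ is an integer solution. Adding $\lambda_0(v,f,\delta)$ makes it nonnegative when $\lambda_0$ is large. By Lemma~\ref{lem:pottier}, the result is a sum of some number $\lambda_1$ of nonnegative solutions of sum norm at most $H$. Adding $(v,f,\delta)$ to each of them turns it into a pump. Hence, with $\lambda=\lambda_0+\lambda_1$, the vector $y-x+\lambda v$ is the first component of a sum of pumps whose last component is supported on $U_x$. Applying \eqref{eq:pump} to $x$, and then Lemma~\ref{lem:stable}, gives $\phi(y+\lambda v)=\phi(x)$. Therefore $\phi(y)=\phi(x)$.

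\medskip
\emph{The linear set.} Let $U=\{p\mid\mu_x(p)\geq H\}$. Condition \eqref{eq:formal} is a system of $s$ equations whose nonnegative unknowns are the entries of $y|_J$ minus $H^3$, and those of $g$ and $\mu|_U$ minus $H$. Its coefficients and constants are bounded by $H^4$. Apply Lemma~\ref{lem:pottier} to the solution given by $x$, and keep only the $y$-components. This yields $x\in v_0+\sum_{v\in V}\setN v\subseteq Y$, with all norms at most $H^{6s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Let $a_j=(\ell+2)^{E^j}$. For some $j\leq d$, no entry of $x$ lies strictly between $a_j$ and $a_{j+1}$. Lemma~\ref{lem:linear} gives $x=v_0+\sum_{v\in V}\lambda_v v$, with norms at most $A=a_{d+1}$. We may assume that $0\notin V$ and that $(\lambda_v)_{v\in V}$ is lexicographically largest.

Let $V'$ be the set of $v\in V$ with $\lambda_v\geq d!A^d$. This family is linearly independent. Otherwise, Cramer's rule gives a nontrivial integer relation with coefficients bounded by $d!A^d$, and adding or subtracting it increases $(\lambda_v)$ lexicographically. Let $v_1=v_0+\sum_{v\notin V'}\lambda_v v$. Since $|V|\leq(A+1)^d$, its norm is at most $2^{2^{\poly(m)}}$.

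Complete $V'$ with unit vectors to the columns of an invertible matrix $W$. Let $D=|\det W|$, and let $F$ be the integer matrix $DW^{-1}$. Consider the $y\equiv x\pmod D$ such that $F(y-v_1)$ is nonnegative on the coordinates of $V'$ and zero on the others. They form a cell of norm $2^{2^{\poly(m)}}$ that contains $x$. For such a $y$, we have $F(y-v_1)\equiv F(x-v_1)\equiv 0\pmod D$, hence $y\in v_1+\sum_{v\in V'}\setN v$. So this is a $\phi(x)$-cell.
\end{proof}

\begin{corollary}\label{cor:space}
Given $\PP$, $\beta$, and a cell of norm at most $B$, one can decide in space $2^{\poly(m)}$ whether it is a $\beta$-cell.
\end{corollary}
\begin{proof}
First check that the cell does not contain $0$. If it contains an input of value $1-\beta$, then it intersects a $(1-\beta)$-cell of norm at most $B$. The intersection is described by $O(d)$ equations in $O(d)$ nonnegative unknowns. By Lemma~\ref{lem:pottier}, it has an element of norm $(dB)^{O(d)}$. So it suffices to evaluate $\phi$ on the inputs $y$ up to that norm. This amounts to finding a stable configuration reachable from $L+y$, in a finite graph whose vertices take $2^{\poly(m)}$ bits. Savitch's theorem gives the space bound.
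\end{proof}

\section{A Verifier}\label{sec:verifier}
In this section, we build a nondeterministic system that can prove the value of $\phi(x)$ and can never prove the wrong value. It has one \emph{controller} and $N=\ell+|x|$ \emph{workers}. Each worker carries a read-only \emph{label}: $x(i)$ workers are labelled $i$, and $\ell$ workers are labelled $\bot$. From now on, the state of an agent is a tuple of $O(1)$ \emph{fields}, each with $\poly(m)$ possible values. Numerical fields are initially zero.

\subsection{Sweeps}
A worker has a \emph{mark} in $\{0,1\}$, and a \emph{value} $v$ and a \emph{balance} $e$ in $\{-5,\ldots,5\}$. There are $2d$ \emph{classes}: for each $i\in I$, the workers labelled $i$, and the marked workers labelled $i$. In a \emph{sweep}, the controller \emph{serves} every worker once, in any order, with one of the following instructions.
\begin{itemize}
\item $\ins{guess}$ sets the mark arbitrarily, and $\ins{skip}$ does nothing.
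\item $\ins{add}(X,\pm1)$ adds $\pm 1$ to $v$ if the worker is in the class $X$. It is disabled if the result is out of range.
\item $\ins{halve}(\varepsilon)$, for $\varepsilon\in\{-1,0,1\}$, uses a carry $c$ of the controller, set to $\varepsilon$ when the sweep starts. A service replaces $(v,c)$ by $(v',c')$, where $v+c=2v'+c'$ and $c'\in\{0,1\}$.
\item $\ins{flush}$ sets $e$ to $v$, and then $v$ to $0$.
\item $\ins{check}$ is enabled only if $e\geq 0$, and sets $e$ to $0$.
\end{itemize}
In addition, two workers whose balances have opposite signs may \emph{cancel} at any time. Both balances then move towards zero by the smaller of their absolute values.

\begin{lemma}\label{lem:test}
Let $A=a_0+\sum_X a_X|X|$, where $X$ ranges over the classes and the coefficients are integers of absolute value less than $2^j$. There is a word $\ins{test}(A)$ of at most $j(2d+1)+2$ instructions such that, starting with zero values and balances:
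\begin{enumerate}
\item If all its sweeps are completed, then $A\geq 0$, and all values and balances are zero again.
\item If $A\geq 0$, and cancellations are performed as long as possible before the last sweep, then no service is ever disabled.
\end{enumerate}
\end{lemma}
\begin{proof}
The word has one round for each $k=0,\ldots,j-1$. Round $k$ executes $\ins{add}(X,\operatorname{sign}a_X)$ for each $X$ such that bit $k$ of $|a_X|$ is one. It then executes $\ins{halve}(\varepsilon)$, where $\varepsilon$ is bit $k$ of $|a_0|$ multiplied by the sign of $a_0$. The word ends with $\ins{flush}$ and $\ins{check}$.

Each worker is in at most two classes. So its value lies in $[-3,3]$ between rounds and in $[-5,5]$ during a round. A sweep $\ins{halve}(\varepsilon)$ changes the sum $\Sigma$ of the values into $\lfloor(\Sigma+\varepsilon)/2\rfloor$. Let $A_k$ be obtained from $A$ by keeping the sign and the $k$ lowest bits of each coefficient. By induction, $\Sigma=\lfloor A_k/2^k\rfloor$ after $k$ rounds. After $\ins{flush}$, the balances therefore sum to $\lfloor A/2^j\rfloor$.

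Cancellations preserve that sum and never change a zero balance. A completed $\ins{check}$ discards only nonnegative amounts and leaves all balances at zero, which proves (1). If the sum is nonnegative and no cancellation is possible, then every balance is nonnegative, which proves (2).
\end{proof}

Let $K$ be a cell of norm at most $B$, with modulus $D$ and residues $r$. Let $q(i)$ denote the number of marked workers labelled $i$. The word $\ins{word}(K)$ starts with $\ins{guess}$. It then tests the $2d$ forms of $K$, and the forms $\pm(x(i)-Dq(i)-r(i))$ for $i\in I$. We pad it with $\ins{skip}$ to a fixed length $Z=2^z$, where $z=\poly(m)$. If all its sweeps are completed, then $x\in K$. Conversely, if $x\in K$, they can be completed after guessing $q(i)=\lfloor x(i)/D\rfloor$.

\subsection{Generating the instructions}
A \emph{VASS} is a finite automaton with counters in $\setN$, initially zero. Each of its transitions either changes one counter by one or emits a letter. There are no zero tests.

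We use Lipton's simulation~\cite{Lip76}, see also~\cite{Esp98}, in the following form. Take a nondeterministic Turing machine with a write-only output, an input, and a number $k$ in unary such that the machine uses at most $2^k$ tape squares. One can build in polynomial time a VASS whose runs to a given final state emit exactly the outputs of the computations halting in that state. Indeed, the machine is simulated by counters bounded by $2^{2^{O(k)}}$, and Lipton replaces each counter instruction by a subroutine, which leaves the output instructions unaffected.

Apply this to the machine that guesses $\beta$ and a cell $K$ of norm at most $B$, checks that $K$ is a $\beta$-cell by Corollary~\ref{cor:space}, and outputs $\ins{word}(K)$. We get a VASS $\mathcal{V}$ of size $\poly(m)$, with two states $f_0,f_1$ that have no outgoing transitions. Its runs to $f_\beta$ emit exactly the words $\ins{word}(K)$ of the $\beta$-cells $K$ of norm at most $B$.

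\subsection{Auditing the sweeps}
The controller cannot know when a sweep is complete. We therefore count the services and compare their number with $ZN$ at the end.

The controller stores the state of $\mathcal{V}$, the last emitted instruction, and a binary \emph{colour}. A worker stores a colour, initially that of the controller, and at most one token of one counter of $\mathcal{V}$. It also has a \emph{coin} in $\{0,1\}$, a \emph{purse} in $\{0,1,2,4,\ldots,Z\}$, and a bit \emph{paid}. The \emph{moves} of the verifier are the cancellations and the following ones.
\begin{itemize}
\item \emph{Counter move.} The controller executes a counter transition of $\mathcal{V}$, by giving a token to a worker that has none or by taking one from a worker.
\item \emph{Emission.} The controller executes an emitting transition of $\mathcal{V}$, flips its colour, and starts the sweep of the emitted instruction.
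\item \emph{Service.} The controller serves a worker of the other colour. The worker takes the controller's colour and sets its coin to $1$.
\item \emph{Deposit.} A worker gives up its coin, and a worker with an empty purse gets purse $1$.
\item \emph{Merge.} Two workers with the same purse $2^k<Z$ get the purses $2^{k+1}$ and $0$.
\item \emph{Payment.} A worker with purse $Z$ empties it, and an unpaid worker becomes paid.
\end{itemize}
In a deposit or a payment, the two workers may be the same. Merging powers of two is the usual way of counting succinctly~\cite{BEJ18}.

\begin{lemma}\label{lem:sound}
If a sequence of moves leads to a configuration in which $\mathcal{V}$ is in state $f_\beta$ and every worker is paid, then $\phi(x)=\beta$.
\end{lemma}
\begin{proof}
The emitted word is $\ins{word}(K)$ for a $\beta$-cell $K$, so there were $Z$ emissions. No service precedes the first emission. After each emission, and before the next one if any, a worker is served at most once.

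Define the \emph{wealth} as the sum of all coins and purses, plus $Z$ for each paid worker. A service increases it by at most one, and the other moves preserve it. The final wealth is at least $ZN$. Hence every worker was served in each of the $Z$ sweeps. By Lemma~\ref{lem:test}, we have $x\in K$.
\end{proof}

\section{Programs}\label{sec:programs}
In this section, we describe how to choose the moves of the verifier and the transitions of $\PP$, assuming that the controller can wait for an operation to finish.

The \emph{local state} of an agent consists of its verifier fields, some \emph{scratch} fields and, for a worker, a state of $\PP$. The latter states initially form the configuration $L+x$. A \emph{rule} is a partial function on ordered pairs of local states. It is \emph{legal} if it changes the verifier fields only by a move, and the states of $\PP$ only by a transition of $\PP$. To \emph{saturate} a rule is to apply it to pairs of distinct agents, in any order, until it applies to none.

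A rule is \emph{quick} if its domain is a product $A_1\times A_2$, no application puts an agent into $A_1$ or $A_2$, and every application takes the first agent out of $A_1$ or the second out of $A_2$.

\begin{lemma}\label{lem:quick}
Suppose that a quick rule is applied at every meeting where it is defined, and that nothing else changes the local states. Once every ordered pair of agents has met, the rule is saturated.
\end{lemma}
\begin{proof}
Two agents that are in $A_1$ and $A_2$ at the end were there all the time. When they met in this order, one of them left its set, a contradiction.
\end{proof}

A \emph{program} is a deterministic automaton with $\poly(m)$ states, run by the controller. Each state names a legal quick rule. When that rule is saturated, the controller reads its own local state, updates it legally, and selects the next program state. An update that is not enabled is skipped. The \emph{length} of an execution is the number of rules saturated. All statements below hold for every order of saturation.

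Each of the following operations takes $O(1)$ quick rules.
\begin{itemize}
\item \emph{Update} all workers with a given property. The rule ignores its second agent.
\item \emph{Pick} one worker with a given property, update it, and tell the controller whether there was one. The first application raises a flag of the controller that disables the rule.
\item \emph{Match} the workers having one property with those having another, removing the properties from each matched pair, until one side is exhausted. A worker that has both is first matched with itself by an update. Likewise, we can pair up the workers having a single property.
\end{itemize}

A \emph{register} is a scratch bit, whose value is the number of workers where it is set. Updates copy a register or load the number of workers with a given label or state. Picks give increments, decrements and zero tests. Matching copies of two registers compares or subtracts them, and pairing halves a register. Matching a copy of a register with the workers where another bit is unset performs an addition, or flags a prescribed number of workers with a given label. So $O(1)$ rules suffice for each of these operations on numbers up to $N$.

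In particular, a constant number of registers can run a universal counter machine, into which $\poly(m)$ program states load the description of $\PP$. When $N$ is large enough, any terminating computation on data bounded in terms of $\PP$ thus takes $O_\PP(1)$ rules. We call it an \emph{offline} computation.

\begin{lemma}\label{lem:eval}
Let $N$ be large enough. A register can be divided by an offline number, with quotient and remainder, in $O(\log N)$ rules. A finite offline family of Presburger formulas can be evaluated on $x$ in $O(d\log N)+O_\PP(1)$ rules, and on the current configuration of $\PP$ in $O_\PP(\log N)$ rules.
\end{lemma}
\begin{proof}
For division, double the divisor as long as the result does not exceed the dividend. Then perform long division by comparing, subtracting and halving.

For formulas, eliminate the quantifiers offline. Divide each variable by the product of all the moduli. The remainders are bounded in terms of $\PP$, and they decide the congruences offline. To decide an inequality, run the word of Lemma~\ref{lem:test} on a scratch copy of the fields, taking the labels or the states of $\PP$ as classes. A sweep is a quick rule, which serves the workers whose scratch colour is not the controller's. Cancellation is also a quick rule. In place of $\ins{check}$, try to pick a negative balance, and then clear the balances. Each inequality takes $O_\PP(1)$ rules.
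\end{proof}

\begin{lemma}\label{lem:fast}
There is a program, called the \emph{fast program}, with the following property for $N$ large enough. From the initial configuration, it has length $O(d\log N)$, and it ends with $\mathcal{V}$ in state $f_{\phi(x)}$ and every worker paid.
\end{lemma}
\begin{proof}
The program lists offline the $0$-cells and $1$-cells of norm at most $B$. By Theorem~\ref{thm:cells} and Lemma~\ref{lem:eval}, it finds one, $K$, that contains $x$. Let $D$ be its modulus. For each $i\in I$, the program computes $\lfloor x(i)/D\rfloor$ and flags that many workers labelled $i$. The $\ins{guess}$ sweep will copy these flags to the marks.

The program then finds offline a run of $\mathcal{V}$ to $f_{\phi(x)}$ that emits $\ins{word}(K)$, and replays it. Each counter move is a pick, which succeeds because $N$ is large. After each emission, it saturates the services and then the cancellations. By Lemma~\ref{lem:test}, every worker is served. It then performs the following \emph{settlement} twice: saturate the deposits, then the merges of purses $1,2,4,\ldots,Z/2$ in this order, then the payments.

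The wealth never exceeds $ZN$, so an unpaid worker exists whenever some purse equals $Z$. After a settlement, there is thus no purse equal to $Z$ and at most one purse of each smaller nonzero amount. At most $z$ purses are then nonempty. Since $N\geq 2z$, two settlements deposit all the coins of a sweep. So no coin is overwritten, and the final wealth is exactly $ZN$. The remaining purses sum to less than $Z$, hence every worker is paid.

Apart from $2d$ divisions, the execution takes $O_\PP(1)$ rules.
\end{proof}

The second program relies on the completeness of Presburger stage graphs, proved by Blondin, Esparza, Helfrich, Ku\v{c}era, and Meyer~\cite{BEHKM20}, see also~\cite[Section 3.3]{Esp21}. Since $\PP$ computes a predicate, there is a finite acyclic graph with the following properties. Its nodes, called \emph{stages}, are Presburger sets of configurations closed under the transitions. Every initial configuration belongs to a stage. In a stage without children, all agents of all configurations have the same output. Every other stage $S$ has a Presburger-definable function $f_S:S\to\setN$ and a bound $k_S$ such that every $c\in S$ outside the children of $S$ reaches, in at most $k_S$ transitions, some $c'$ with $f_S(c')<f_S(c)$. These properties are Presburger sentences, so such a graph can be found by enumeration.

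\begin{lemma}\label{lem:backup}
There is a program, called the \emph{backup program}, with the following property for $N$ large enough. From any configuration of $\PP$ reachable from $L+x$, and any contents of the other fields, it has length at most $N^2$ and ends in a $\phi(x)$-stable configuration of $\PP$.
\end{lemma}
\begin{proof}
The first rule clears the scratch fields. The program then finds a stage graph offline, and a stage $S$ containing the current configuration $c$. While $S$ has children, it does the following. If $c$ belongs to a child, that child replaces $S$. Otherwise, it finds a word of length at most $k_S$ that is executable from $c$ and decreases $f_S$, and executes it. All these conditions are Presburger properties of $c$, so Lemma~\ref{lem:eval} applies.

To execute a transition on states $(p,q)$, the program picks and flags a worker in state $p$. It then matches it with an unflagged worker in state $q$, by a rule that performs the transition and gives both flags a third value. Finally it clears the flags.

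A Presburger-definable function grows at most linearly, so there are $O_\PP(N)$ iterations, and the length is $O_\PP(N\log N)$. The final configuration is stable, and it is reachable from $L+x$.
\end{proof}

\section{Clocks}\label{sec:clocks}
In this section, we give the controller two clocks and an alarm, using $O(1)$ additional states. A clock with a leader and period $\Theta(n^2\log n)$ appears in~\cite{GSS23}, and timing by repeated meetings with one agent goes back to~\cite{AADFP06}. We prove the estimates that we need.

An \emph{encounter} is a step involving the controller. The first worker encountered is flagged forever as the \emph{beacon}, and the clocks start after this encounter. The workers of successive encounters are independent and uniform, and an encounter occurs every $(N+1)/2$ steps on average. The \emph{ticks} of a clock cut time into \emph{periods}. A period is \emph{good} if every ordered pair of agents meets during it.

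Let $M=N(N+1)$ and $\tau=\lceil 12M\ln N\rceil$. In $\tau$ given steps, some pair fails to meet with probability at most $Me^{-\tau/M}=O(N^{-10})$.

\medskip
For the \emph{fast clock}, each agent has a binary \emph{phase}, and each worker is \emph{lit} or not. The beacon is always lit. When the controller encounters a worker of the other phase, the worker first takes the controller's phase and, unless it is the beacon, becomes unlit. The controller waits for $66$ encounters with lit workers, lights the next unlit worker that it encounters, and repeats. The clock ticks after $24$ consecutive encounters with lit workers. The controller then flips its phase and resets its counts. Initially, its phase differs from that of all workers.

\begin{lemma}\label{lem:clock}
Suppose that all earlier periods of the fast clock were good. Then the current period has expected length $O(N^2\log N)$, and it is good with probability $1-O(N^{-9})$.
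\end{lemma}
\begin{proof}
By assumption, the workers start the period in the other phase. Let $j$ count the beacon and the other lit workers of the current phase. It starts at $1$ and never decreases. Put $\theta=2/M$.

Going from $j$ to $j+1$ requires $66$ independent geometric waiting times $G$ with parameter $j\theta$. Each satisfies
$$\mathbb{E}\,e^{-\theta G}=\frac{j\theta}{e^\theta-1+j\theta}\leq\frac{j}{j+1}.$$
By Markov's inequality and a telescoping product, $j$ reaches $\sqrt N$ within $\tau$ steps with probability at most $e^{\theta\tau}(\sqrt N)^{-66}=O(N^{-9})$. While $j<\sqrt N$, an encounter is with a lit worker with conditional probability at most $N^{-1/2}$. So a tick occurs within $\tau$ steps and with $j<\sqrt N$ with probability at most $\tau N^{-12}$. Hence, with probability $1-O(N^{-9})$, the period lasts at least $\tau$ steps and is good.

While $j<N/2$, going from $j$ to $j+1$ takes $O(M/j)$ expected steps. These sum to $O(N^2\log N)$. Once $j\geq N/2$, a tick occurs after $O(1)$ expected encounters.
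\end{proof}

The \emph{slow clock} ticks after $5$ consecutive encounters with the beacon. The \emph{alarm} rings after $9$ consecutive encounters with the beacon. Each has its own count, which is reset when it fires.

\begin{lemma}\label{lem:slow}
A period of the slow clock contains $O(N^5)$ encounters in expectation, and it is good with probability $1-O(N^{-3}\log N)$. From any configuration, the alarm rings after $O(N^{10})$ expected steps. If the alarm count is zero and $\sigma$ is the number of encounters until some stopping time, then the alarm rings by that time with probability at most $N^{-9}\,\mathbb{E}\,\sigma$.
\end{lemma}
\begin{proof}
The expected number of encounters until $r$ consecutive ones with the beacon is at most $N+N^2+\cdots+N^r$. The slow clock ticks within $\tau$ steps with probability at most $\tau N^{-5}$. Finally, ringing at an encounter numbered $k+8\leq\sigma$ requires that $\sigma\geq k$ and that the encounters $k,\ldots,k+8$ are with the beacon. The first event is independent of the workers in these encounters. Sum over $k$.
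\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In this section, we define $\PP'$ and prove its correctness and its time bound.

The controller is the new leader. The leaders and input agents of $\PP$ become the workers. Each agent has a local state, clock fields, an output bit, and the name of a \emph{current rule}. The workers initially hold the empty rule. Besides the rules of the two programs, there is a legal rule $\ins{free}$, which lets two workers perform any applicable transition of $\PP$. A step of $\PP'$ does the following, in order.
\begin{enumerate}
\item In an encounter, the worker copies the current rule of the controller.
\item If the two agents hold the same rule and it is defined on their local states, it is applied.
\item In an encounter, the outputs, the clocks and the \emph{mode} of the controller are updated.
\end{enumerate}
There are four modes, and the initial one is $\ins{fast}$.
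\begin{itemize}
\item In mode $\ins{fast}$, the controller runs the fast program and spends two periods of the fast clock on each rule. If the program ends with $\mathcal{V}$ in state $f_\beta$, the mode becomes $\ins{trust}_\beta$. If it ends otherwise, or if the alarm rings, the mode becomes $\ins{backup}$.
\item In mode $\ins{trust}_\beta$, the controller holds the empty rule and ignores the alarm. An encounter with a paid worker sets both outputs to $\beta$. An encounter with an unpaid worker changes the mode to $\ins{backup}$.
\item The mode $\ins{backup}$ is never left. On entering it, and at every alarm, the controller resets the counts of the slow clock and of the alarm, and starts an \emph{attempt}. It holds $\ins{free}$ for one period of the slow clock. It then runs the backup program from its beginning, spending two periods on each rule.
\end{itemize}
In modes $\ins{fast}$ and $\ins{backup}$, an encounter sets both outputs to $\gamma(p)$, where $p$ is the worker's state of $\PP$.

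There are $O(1)$ fields with $\poly(m)$ values each. So $\PP'$ has $\poly(m)$ states, and it can be written down in polynomial time. Since all rules are legal, every execution of $\PP'$ projects to a sequence of moves of the verifier and to a run of $\PP$ from $L+x$.

\medskip
\textbf{Correctness}.
Fix any input $x$ and any reachable configuration of $\PP'$. We show how to reach a $\phi(x)$-stable configuration. Repeated encounters with the beacon make the controller leave mode $\ins{fast}$, so two cases remain.

In mode $\ins{trust}_\beta$, let the controller encounter every worker. Either it enters mode $\ins{backup}$, or all workers are paid and all outputs are $\beta$. In the latter case the configuration is $\beta$-stable, since a paid worker stays paid. Moreover, $\beta=\phi(x)$ by Lemma~\ref{lem:sound}.

In mode $\ins{backup}$, ring the alarm, and let the controller encounter every worker once. No tick occurs, so all workers now hold $\ins{free}$. By meetings between workers, run $\PP$ to a $\phi(x)$-stable configuration. Then let the controller encounter every worker again. All outputs are now $\phi(x)$, and they can only be overwritten by that value.

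Hence $\PP'$ computes $\phi$. From now on, $N$ is large enough in terms of $\PP$.

\medskip
\textbf{Good periods execute the programs}.
Suppose that the previous rule is saturated and held by all agents, and that the controller selects the next rule. Workers still holding the previous rule have unchanged local states, so that rule is not applied again. After one good period, every agent holds the new rule. After a second one, the new rule is saturated by Lemma~\ref{lem:quick}. So the program is executed as in Section~\ref{sec:programs} as long as the periods are good.

At the start of an attempt, older rules may still be applied during the first period of the first rule. This is harmless. They are legal, and the first rule of the backup program clears the scratch fields during its second period.

\medskip
\textbf{Recovery from any configuration}.
We claim that $\PP'$ stabilizes after $O(N^{10})$ expected steps from every reachable configuration.

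By Lemma~\ref{lem:slow}, the mode $\ins{fast}$ is left after $O(N^{10})$ expected steps. The controller encounters all workers in $O(N^2\log N)$ expected steps. In mode $\ins{trust}_\beta$, this leads to a stable configuration or to mode $\ins{backup}$. In mode $\ins{backup}$, a new attempt starts after $O(N^{10})$ expected steps.

Consider an attempt, ignoring the alarm, and stop it when the backup program ends or when a period ends without being good. By Lemma~\ref{lem:backup}, this takes at most $2N^2+1$ periods, hence $O(N^7)$ expected encounters. By Lemma~\ref{lem:slow}, the probability that one of these periods is not good, or that the alarm rings meanwhile, is
$$O(N^{-1}\log N)+O(N^{-2})\leq\tfrac12.$$
So, whatever happened before, each attempt brings $\PP$ to a stable configuration with probability at least $\frac12$. The latter remains stable forever, and $\PP'$ is stable once the controller has encountered every worker again. The claim follows.

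\medskip
\textbf{Stabilization time}.
Start from the initial configuration, ignoring the alarm, and stop when the fast program ends or when a period ends without being good. By Lemma~\ref{lem:fast}, this takes at most $R=O(d\log N)$ periods. By Lemma~\ref{lem:clock}, it takes $O(RN^2\log N)$ expected steps, and hence $O(RN\log N)$ expected encounters.

Call the execution a \emph{failure} if one of these periods is not good or if the alarm rings meanwhile. By Lemmas~\ref{lem:clock} and~\ref{lem:slow}, a failure has probability
$$O(RN^{-9})+O(RN^{-8}\log N)=O(RN^{-8}\log N).$$
Without a failure, the controller enters mode $\ins{trust}_{\phi(x)}$ with every worker paid, and $\PP'$ stabilizes after $O(N^2\log N)$ further expected steps. After a failure, the recovery bound applies. The stabilization time is therefore
$$O(RN^2\log N)+O(RN^{-8}\log N)\cdot O(N^{10})=O(dN^2\log^2N).$$
Since $N=n+\ell\leq 2n$ for all but finitely many inputs, Theorem~\ref{thm:main} is proved.

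\section{Conclusion}\label{sec:conc}
With leaders, requiring stabilization in $O(n^2\log^2n)$ interactions changes the state complexity of a predicate by at most a polynomial. In particular, no superpolynomial trade-off between states and time exists at or above this speed.

\medskip
Several questions remain. Our verifier can be used only once, so it needs a genuine leader, and we do not know whether every leaderless protocol has a fast leaderless equivalent with polynomially many states. We also do not know whether the two logarithmic factors can be removed. One comes from waiting for all pairs of agents to meet, and the other from long division. Finally, our proof gives no elementary bound on the population size from which the time bound holds, because it gives none on the size of the stage graph.

\end{document}
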